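\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Adm}{{\rm Adm}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf\large #1}\end{center}}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}}

\title{Sharp majorants of meromorphic functions \\ with one-sided poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy
\noindent
{\bf Abstract.}
Let $K_B$ be the model subspace generated by the Blaschke product with
zeros $n^\beta+i$, $n\in\mathbb{N}$. Baranov, Borichev and Havin found the
supremum of those $\alpha$ for which $\exp(-|x|^\alpha)$ majorizes a nonzero
element of $K_B$. We replace this exponent by necessary and sufficient
conditions on the majorant. We also find the sharp constants at the critical
exponent, which answers their question for $1/2<\beta<2/3$, and correct the
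exponent on the negative semiaxis. Further criteria cover irregular zeros
with no upper bound on the density, and all meromorphic Blaschke products
whose derivative has at most polynomial growth on the line.

\sect{Introduction}

By the Beurling--Malliavin theorem \cite{bm}, if $\Omega\ge0$ is Lipschitz
on $\R$ and summable with respect to $d\Pi(t)=dt/(1+t^2)$, then
$w=e^{-\Omega}$ majorizes a nonzero element of every Paley--Wiener space.
Havin and Mashreghi \cite{hm} began the study of the same problem for the
model subspaces of the Hardy class $H^2$ in the upper half-plane $\C^+$.
\smallskip

Let $B$ be a Blaschke product with zeros $z_n=x_n+iy_n\to\infty$, and let
$K_B=H^2\ominus BH^2$. On the real line $B=e^{i\varphi}$, where
$$
\mu(x):=\frac{\varphi'(x)}2=\sum_n\frac{y_n}{|x-z_n|^2}.
$$
A function $w$ is an {\it admissible majorant}, $w\in\Adm(B)$, if $|f|\le w$
a.e. on $\R$ for some nonzero $f\in K_B$. Requiring this only for $\pm x>0$,
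one gets the classes $\Adm_\pm(B)$.
\smallskip

Baranov, Borichev and Havin \cite{bbh} considered the products $B_\beta$ with
zeros $n^\beta+i$, $n\in\mathbb{N}$, where $\beta>1/2$. Let $\alpha(\beta)$
and $\alpha_\pm(\beta)$ be the suprema of the $\alpha$ for which
$\exp(-|x|^\alpha)$ lies in $\Adm(B_\beta)$ and in $\Adm_\pm(B_\beta)$. They
proved that
\begin{equation}
\label{old}
\alpha(\beta)=\alpha_+(\beta)=
\begin{cases}
1/\beta, & \beta>2,\\
1/2, & 2/3\le\beta\le2,\\
1/\beta-1, & 1/2<\beta<2/3,
\end{cases}
\end{equation}
and asked whether $\exp(-|x|^{\alpha(\beta)})$ is admissible when
$\beta<2/3$. For $\beta=1$ they obtained a criterion: a nonincreasing $w$
belongs to $\Adm_+(B_1)$ exactly when
$\int_1^\infty\Omega(t)t^{-3/2}dt<\infty$. They extended it to zeros in a
half-strip whose density is bounded from above and from below.
\smallskip

Other sufficient conditions and necessary conditions were found by Baranov
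and Havin \cite{bh} and by Belov \cite{be1,be2}; see the survey \cite{beh}.
Makarov and Poltoratski \cite{mp} developed a Beurling--Malliavin theory for
arguments with $\varphi'\asymp|x|^\kappa$ at both ends of the line. A recent
theorem of Bergman \cite{ber} requires $\varphi'+2\widetilde\Omega'$ to be
bounded below by a positive constant. For $B_\beta$ the argument grows at
different rates on the two semiaxes, and the answer is determined by the
semiaxis on which $\varphi'\to0$. To our knowledge, the question of
\cite{bbh} has remained open. The aim of this paper is to pass from the
exponents (\ref{old}) to exact criteria.
\smallskip

Throughout, $w=e^{-\Omega}$, where $\Omega\ge0$ is a locally bounded Borel
function. Changing $\Omega$ on a bounded set therefore does not affect
admissibility. We call $\Omega$ {\it monotone} if $\Omega(t)$ and
$\Omega(-t)$ are nondecreasing on $[0,\infty)$. We write $\rho=1/\beta$,
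$x_\pm=\max(\pm x,0)$ and $\jb{z}=2+|z|$. The tilde denotes the Hilbert
transform, and $c$, $C$ are positive constants which may vary.

\sect{\S 1. Main results}

For $1/2<\beta\le2/3$ and $a,b\ge0$ put
$$
\Omega_{a,b}(x)=
\begin{cases}
a\,x_-^{\rho-1}+b\,x_+^{\rho-1}, & \beta<2/3,\\
a\sqrt{x_-}\,\log^+x_-+b\sqrt{x_+}, & \beta=2/3,
\end{cases}
\qquad
c_\beta=
\begin{cases}
\cos\pi\rho, & \beta<2/3,\\
\pi, & \beta=2/3.
\end{cases}
$$
The first theorem identifies the critical majorants and tells exactly how
much they can be decreased.

\hd{Theorem 1.1.} {\it Let $1/2<\beta<2$. If $\beta>2/3$, let $\Omega_0=0$.
If $\beta\le2/3$, let $\Omega_0=\Omega_{a,b}$, where $c_\beta a+b=\pi\rho$.
Let $\sigma\ge0$ be such that, for some $C$,
\begin{equation}
\label{reg}
\sigma(t)+Ct^{\rho}\quad\mbox{and}\quad\sigma(-t)+Ct^{1/2}
\quad\mbox{are nondecreasing on }[0,\infty).
\end{equation}
Then $\exp(-\Omega_0-\sigma)\in\Adm(B_\beta)$ if and only if
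\begin{equation}
\label{crit}
\int_1^\infty\frac{\sigma(t)}{t^{3/2}}\,dt<\infty
\qquad\mbox{and}\qquad \sigma(-t)=O(t^{1/2}),\quad t\to+\infty.
\end{equation}}

Condition (\ref{reg}) holds for every monotone $\sigma$. It also allows
oscillation with $|\sigma'(t)|\le Ct^{\rho-1}$, $t>0$, which for $\beta=1$
is the Lipschitz condition of Beurling and Malliavin. Here $C$ cannot be
replaced by any function tending to infinity (Proposition 5.1).

\hd{Theorem 1.2.} {\it Let $a,b,A\ge0$.

1. If $1/2<\beta\le2/3$, then $\exp(-\Omega_{a,b})\in\Adm(B_\beta)$ if and
only if $c_\beta a+b\le\pi\rho$. Moreover,
$$
\exp(-A|x|^{1/\beta-1})\in\Adm(B_\beta)\quad\Longleftrightarrow\quad
A\le\frac{\pi/\beta}{1+\cos(\pi/\beta)}.
$$

2. If $\beta>2$, then $\exp(-ax_-^\rho-bx_+^\rho)\in\Adm(B_\beta)$ if and
only if $a<\pi/\sin\pi\rho$ and $b<\pi\cot\pi\rho$.

3. For all $\beta>1/2$ we have $\alpha_-(\beta)=\alpha(\beta)$. The majorant
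$\exp(-|x|^{\alpha(\beta)})$ is admissible if and only if $\beta\le2/3$ or
$\beta>\pi/\arctan\pi$.}

\hd{Remarks.} 1. Statement 2 follows quickly from a classical asymptotic
formula. It is included to complete the picture.

2. Theorem 1.4 of \cite{bbh} (we refer to the arXiv version) asserts that
$\alpha_-(\beta)=1$ for $\beta<1$. Statement 3 corrects this. For
$\alpha>1/2$ the auxiliary majorant $\exp(-KU_2-MV_2)$ used there grows like
$\exp(cx^\alpha)$ on the positive semiaxis, so the square summability
required in \cite[Theorem 2.1]{bbh} is lost.
\medskip

We turn to irregular zeros. Call $B$ {\it tempered} if $\mu(x)\le C\jb{x}^N$
for some $N$. This is so whenever $\inf y_n>0$. Put
$$
T(R)=\sum_n\frac{y_n}{|z_n|^{3/2}}\min\Big(1,\sqrt{R/|z_n|}\Big),
$$
$$
I_\Omega(R)=\int_1^R\frac{\Omega(t)}{t^{3/2}}\,dt+
\sqrt R\int_R^\infty\frac{\Omega(t)+\Omega(-t)}{t^2}\,dt .
$$

\hd{Theorem 1.3.} {\it Let $B$ be tempered, let $x_n\ge0$ for all $n$, and
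let $\inf_{x>0}\mu(x)>0$. Let $\Omega$ be monotone.

1. If $\sum y_n|z_n|^{-3/2}<\infty$, then $w\in\Adm(B)$ if and only if
$\sigma=\Omega$ satisfies (\ref{crit}).

2. Assume that $\sup y_n<\infty$ and ${\rm card}\{n:|z_n|<R\}=O(R^{3/2})$.
Assume also that $v(t)=\Omega(-t)/\sqrt t$ satisfies
$v(t)\ge v(s)-C\log(2t/s)$ for $t\ge s\ge1$. Then $w\in\Adm(B)$ if and only
if
\begin{equation}
\label{border}
\sup_{R\ge2}\bigg(\frac{\Omega(-R)}{\sqrt R}+\frac1\pi\int_1^\infty
\frac{R\,\Omega(t)\,dt}{t^{3/2}(t+R)}-T(R)\bigg)<\infty.
\end{equation}

3. Let $\sum y_n|z_n|^{-3/2}=\infty$ and
$\kappa=\limsup_{R\to\infty}I_\Omega(R)/T(R)$. Then $w\in\Adm(B)$ if
$\kappa<\eta$, and $w\notin\Adm(B)$ if $\kappa>8\pi$. Here $\eta>0$ is an
absolute constant.}
\medskip

The general hypotheses on $B$ hold for every Blaschke sequence in a
half-strip $[0,\infty)\times[\delta,M]$, $\delta>0$, whose real parts have
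bounded gaps. Statement 2 applies to the transition case $B_{2/3}$, with
$T(R)=\frac32\log R+O(1)$. The function
$\Omega(t)=\varepsilon\sum_{|z_n|\le t}y_n/|z_n|$ has
$I_\Omega\le2\varepsilon T$, and it violates (\ref{crit}) if the series in
Statement 1 diverges. So the convergence of this series is also necessary
for (\ref{crit}) to be the criterion.
\smallskip

Finally, we give an exact criterion for all tempered products. Call $\Omega$
{\it tame} if there are $N$ and $C$ such that each $x\in\R$ is an endpoint
of an open interval $\ell_x$ of length $\jb{x}^{-N}$ on which
$\Omega\ge\Omega(x)-C$. All the functions $\Omega$ considered above are
tame. Call $B$ {\it exceptional} if the limit
$$
E_B(z)=\lim_{R\to\infty}\prod_{|z_n|<R}(1-z/\overline z_n)
$$
exists locally uniformly and $|E_B(x)|\ge c\jb{x}^{-N}$ on $\R$ for some
$N$.

Let $O\subset\R$ be a finite, possibly empty, union of bounded open
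intervals with disjoint closures. Denote by $\omega_O(z,\cdot)$ and
$G_O(z,\zeta)$ the harmonic measure and the Green function of
$D_O=(\C\setminus\R)\cup O$, and put
$$
S_B(\Omega)=\sup_O\bigg(\int_\R\Omega(t)\,\omega_O(i,dt)-
\sum_nG_O(i,\overline z_n)\bigg).
$$

\hd{Theorem 1.4.} {\it Let $B$ be tempered and let $\Omega$ be tame.

1. If $B$ is not exceptional, then $w\in\Adm(B)$ if and only if
$S_B(\Omega)<\infty$.

2. If $B$ is exceptional, then $w\in\Adm(B)$ if and only if either
$S_B(\Omega+K\log|x+i|)<\infty$ for all $K>0$, or $1/E_B\in L^2(\R)$ and
$w|E_B|\ge c>0$ a.e.}
\medskip

This theorem covers every $B_\beta$, but it is less explicit than the
preceding ones. For $\beta<2/3$ and a general monotone majorant of critical
size, we evaluate it only up to the constant factor in Statement 3 of
Theorem 1.3. The use of slit domains and of least superharmonic majorants is
due to Koosis \cite{ko1,ko2}, in the Paley--Wiener case. General dual
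criteria of this kind for weighted classes of entire functions, and the
passage from subharmonic to entire functions by $L^2$ estimates, appear in
the work of Khabibullin \cite{kh,ktk}.
\smallskip

In \S 2 admissibility is reduced to a linear inequality, and in \S 3 we
prove Theorem 1.4. In \S 4 this inequality is studied in the plane slit
along the positive semiaxis. Theorems 1.1 and 1.2 are proved in \S 5, and
Theorem 1.3 in \S 6.

\sect{\S 2. General admissibility conditions}

For real $U\in L^1(\Pi)$ let $PU$ be its Poisson integral, extended by
$PU(\overline z)=PU(z)$. Define a distribution $\Lambda U$ by
$(\Lambda U)(g)=\int U\,(\widetilde g)'\,dx$, $g\in C_0^\infty(\R)$. It
depends continuously on $U\in L^1(\Pi)$, and we have the standard formulas
\begin{equation}
\label{lam}
-\Delta PU=2\Lambda U(x)\otimes\delta(y),\qquad
\Lambda U=(\widetilde U)',\qquad
\Lambda U(x)=\frac1\pi\,v.p.\!\int\frac{U(x)-U(t)}{(x-t)^2}\,dt.
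\end{equation}
The second holds if $U\in L^2_{loc}$, and the third on open sets where $U$
is $C^2$. Inequalities for $\Lambda U$ are understood in the sense of
distributions. Sub- and superharmonic functions are identified with their
semicontinuous representatives.

We say that $U\in L^1(\Pi)$ is a {\it supersolution} if $\Lambda U\ge-\mu$.
This is a weak form of the condition of \cite{hm} that
$\varphi+2\widetilde U$ should increase.
\smallskip

Write $B=E^*/E$, where $E$ is entire with zeros $\overline z_n$ and
$E^*(z)=\overline{E(\overline z)}$. Then $K_B$ consists of the functions
$F/E$ with $F$ entire and $F/E,\,F^*/E\in H^2$ (see \cite{hm}). The function
$\Phi(x+iy)=\log|E(x+i|y|)|$ satisfies $\Delta\Phi=2\mu\otimes\delta$. Hence
$U$ is a supersolution exactly when $\Phi-PU$ is subharmonic in $\C$.
Summation over the Blaschke factors gives
\begin{equation}
\label{bl}
1-|B(x+iy)|^2\le4y\,\mu(x),\qquad y>0.
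\end{equation}
By the formula for the reproducing kernel, it follows that
$|f(x+iy)|^2\le\|f\|_2^2\,\mu(x)/\pi$ for $f\in K_B$.

Let ${\cal M}_B$ be the set of all $F/E$ with $F$ entire such that $F/E$ and
$F^*/E$ are bounded in $\C^+$ by a power of $\jb{z}$. For tempered $B$, the
last estimate and Smirnov's theorem give $K_B={\cal M}_B\cap L^2(\R)$.

\hd{Lemma 2.1.} {\it Let $B$ be tempered and $0\ne f=F/E\in{\cal M}_B$. If
$F$ has infinitely many zeros, then for every $K$ there is a nonzero
$g\in K_B$ with $|g(x)|\le\jb{x}^{-K}|f(x)|$ for large $|x|$. Otherwise $B$
is exceptional and $|f|=|p/E_B|$ on $\R$, where $p$ is a polynomial.}

\hd{Proof.} In the first case divide $F$ by a polynomial of high degree
formed from its zeros. In the second case divide out all the zeros, obtaining
$f_1\in{\cal M}_B$. Then $1/f_1$ is entire, has the zeros $\overline z_n$,
and is of bounded type in both half-planes. By Krein's theorem it belongs to
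the Cartwright class. Therefore it equals ${\rm const}\cdot e^{i\tau z}E_B(z)$
with real $\tau$ \cite[Lectures 16, 17]{lev}. $\bigcirc$
\medskip

For $\beta>1$ the function $E_\beta=E_{B_\beta}$ is a constant multiple of
$\prod(1-(z+i)/n^\beta)$. Hardy's asymptotic formula for this product
\cite{ha} gives, as $x\to+\infty$,
\begin{equation}
\label{hardy}
|E_\beta(-x)|\asymp\frac{e^{\pi x^\rho/\sin\pi\rho}}{\sqrt x},\qquad
|E_\beta(x)|\asymp|\sin\pi(x+i)^\rho|\,
\frac{e^{\pi x^\rho\cot\pi\rho}}{\sqrt x}.
\end{equation}
The factor $|\sin\pi(x+i)^\rho|$ lies between $cx^{\rho-1}$ and $C$.

\hd{Lemma 2.2.} {\it The products in Theorem 1.3 and the products $B_\beta$
with $\beta<2$ are not exceptional.}

\hd{Proof.} Suppose that $x_n\ge0$ and $E_B$ exists. Differentiating at $0$,
we see that $\sum_{|z_n|<R}1/\overline z_n$ has a limit, so
$\sum1/|z_n|<\infty$. Then
$R^{-1}\int_0^R\mu\le C\sum\min(1/R,1/|z_n|)\to0$. This excludes the
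products in Theorem 1.3, among them $B_\beta$ with $\beta\le1$. For
$1<\beta<2$ use (\ref{hardy}) and $\cot\pi\rho<0$. $\bigcirc$

\hd{Lemma 2.3.} {\it If $w\in\Adm(B)$, then there is a supersolution $U$,
continuous at the point $-1$, such that $U\ge\Omega$ a.e.}

\hd{Proof.} Let $0\ne f\in K_B$, $|f|\le w$. Dividing by a power of $z+1$
and by a constant, we may assume that $f(-1)\ne0$. The outer factor of $f$
also lies in $K_B$, so we may assume that $f=F/E$ is outer. Then
$|F^*|\le|F|$ in $\C^+$. For $U=-\log|f|$ we get
$\Phi-PU=\max(\log|F|,\log|F^*|)$, which is subharmonic. $\bigcirc$
\medskip

Denote by $\Omega_*$ the greatest lower semicontinuous minorant of $\Omega$.

\hd{Lemma 2.4.} {\it Let $B$ be tempered and $\Omega$ tame, both with
exponent $N$. If there is a supersolution $U\ge\Omega_*-N\log|x+i|-C$, then
there is a nonzero $f\in{\cal M}_B$ with $|f(x)|\le\jb{x}^{4N+7}w(x)$ on
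$\R$.}

\hd{Proof.} Put $V=U+N\log|x+i|+C$. Then $V\ge\Omega_*\ge0$ and
$\Lambda V\ge-\mu-N$. By H\"ormander's theorem \cite[Theorem 4.4.4]{ho}, for
every subharmonic $u\not\equiv-\infty$ in $\C$ there is an entire
$F\not\equiv0$ with
$$
\int_\C|F|^2e^{-2u}\jb{z}^{-6}\,dx\,dy<\infty .
$$
Take $u=\Phi-PU$. By symmetry $F^*$ satisfies the same estimate. Let $f$ be
$F/E$ or $F^*/E$.

For ${\rm Im}\,z\ge0$ let $D$ be the disc with center $z$ and radius
$r=\varepsilon\jb{z}^{-3N-4}$. If $\varepsilon$ is small, then (\ref{bl})
shows that $|E|\ge e^\Phi/2$ in $D$. So $f$ is analytic in $D$, and the mean
value inequality gives
\begin{equation}
\label{mv}
|f(z)|\le C\jb{z}^{4N+7}\exp\Big(-\inf_{D\setminus\R}PV\Big).
\end{equation}
Since $PV\ge0$, we conclude that $F/E\in{\cal M}_B$.

Now let $z=x$ be real and $d=\jb{x}^{-N}$. We have $V\ge\Omega(x)-C$ a.e. on
$\ell_x$. As $V\in L^1(\Pi)$, this implies $\Omega(x)\le C\jb{x}^{N+2}$. For
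a suitable constant $C_1$ the function
$$
W(\zeta)=PV(\zeta)+C_1(1-|{\rm Im}\,\zeta|/d)
$$
is nonnegative and superharmonic in the disc $|\zeta-x|<d$, by (\ref{lam}).
It is at least $\Omega(x)-C$ on the radius $\ell_x$. In the disc slit along
$\ell_x$, the harmonic measure of the slit at points of $D$ is at least
$1-C\sqrt{r/d}\ge1-C\jb{x}^{-N-2}$. Hence $PV\ge\Omega(x)-C$ in
$D\setminus\R$. It remains to use (\ref{mv}) and to multiply $F$ by a
constant. $\bigcirc$
\medskip

Call $g\in L^1_{loc}(\R)$ {\it negligible} if its primitive $\theta$ is
bounded and satisfies a uniform H\"older condition. For example, $g$ is
negligible if $|g(x)|\le C\min(|x|^{-3/4},x^{-2})$. Splitting the Hilbert
integral at $|t-x|=1$, we get $|\widetilde\theta(x)|\le C\log\jb{x}$. Also
$\Lambda\widetilde\theta=-g$.

\hd{Corollary 2.5.} {\it Let $B$ be tempered and not exceptional, and let
$\Omega$ be tame. Suppose that $U\in L^1(\Pi)$, $U\ge\Omega_*$ and
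$\Lambda U+\mu\ge g$, where $g$ is negligible. Then $w\in\Adm(B)$.}

\hd{Proof.} Apply Lemma 2.4, with $N$ large, to the supersolution
$U+\widetilde\theta$. Then apply Lemma 2.1. $\bigcirc$

\hd{Lemma 2.6.} {\it Let $O$ be as in \S 1, let $0\le V\in L^1(\Pi)$, and
let $\Lambda V\ge-m$ on $O$, where $m\ge0$ is bounded on $O$. Then, at every
point $z\in D_O$ where $PV$ is continuous,
$$
\int V(t)\,\omega_O(z,dt)\le PV(z)+\frac1\pi\int_OG_O(z,t)m(t)\,dt.
$$
Equality holds if $V$ is continuous with compact support and $\Lambda V=-m$
on $O$.}

\hd{Proof.} By (\ref{lam}), the right-hand side is a nonnegative
superharmonic function in $D_O$. Its nontangential limits on both sides of
$\R\setminus O$ equal $V$ a.e., and $\omega_O$ is absolutely continuous. So
the inequality follows from Fatou's lemma. Under the additional assumptions
the right-hand side is harmonic in $D_O$ and continuous in the extended
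plane, which gives equality. $\bigcirc$

\sect{\S 3. Proof of Theorem 1.4}

The function $G_O(i,\cdot)$ is bounded and harmonic in the lower half-plane.
By the Poisson formula,
\begin{equation}
\label{green}
\frac1\pi\int_OG_O(i,t)\mu(t)\,dt=\sum_nG_O(i,\overline z_n).
\end{equation}
Thus Lemmas 2.3 and 2.6 show that $S_B(\Omega)<\infty$ whenever $w$ is
admissible. The converse rests on the following lemma.

\hd{Lemma 3.1.} {\it If $S_B(\Omega)<\infty$, then there is a supersolution
$U\ge\Omega_*$.}

\hd{Proof.} We use a classical fact \cite[\S 2.2]{cc}. If a continuous
function $\psi$ in a plane domain has a superharmonic majorant, then it has
a least one, $s$. The function $s$ is continuous, and it is harmonic in
$\{s>\psi\}$ and in every open set where $\psi$ is harmonic.

Choose continuous functions $h_k\ge0$ with compact support in $J_k=(-k,k)$
which increase to $\Omega_*$. The potential
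$$
p_k(z)=\frac1\pi\int_{J_k}G_{J_k}(z,t)\mu(t)\,dt
$$
is positive and continuous in $D_{J_k}$, and it tends to zero at the
boundary, including infinity. For every $\varepsilon>0$ we have
$Ph_k+p_k\le\varepsilon+C_{k,\varepsilon}\,p_k$. So the least superharmonic
majorant $s_k$ of $Ph_k+p_k$ in $D_{J_k}$ exists and tends to zero at the
boundary. It is symmetric with respect to $\R$ and harmonic off $\R$.

Hence $s_k-p_k=PU_k$, where $U_k\ge h_k$ is continuous on $\R$ and vanishes
off $J_k$. Moreover, $\Lambda U_k\ge-\mu$ on $J_k$, with equality on
$\{U_k>h_k\}$. Choose a set $O$ as in \S 1 with
$$
\{U_k\ge h_k+1\}\subset O\subset\{U_k>h_k\}.
$$
Then $U_k\le\Omega+1$ off $O$. The case of equality in Lemma 2.6 and
(\ref{green}) give $PU_k(i)\le S_B(\Omega)+1$.

The function $PU_{k+1}+p_k$ is a superharmonic majorant of $Ph_k+p_k$ in
$D_{J_k}$, so $U_{k+1}\ge U_k$. Therefore the $U_k$ converge in $L^1(\Pi)$,
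and the limit has the required properties. $\bigcirc$
\medskip

Statement 1 now follows from Corollary 2.5. The necessity in Statement 2
follows from the two cases of Lemma 2.1.

For the sufficiency in Statement 2, note that $\Omega+K\log|x+i|$ is tame
with an exponent $N$ independent of $K$. Under the first condition, Lemmas
3.1 and 2.4 with $K=4N+8$ give a nonzero $f\in{\cal M}_B$ with
$|f|\le w/\jb{x}$, and then $f\in K_B$. Under the second condition
$1/E_B\in H^2$, because $|E_B(x+iy)|$ increases with $y\ge0$. Since $B$ is a
constant multiple of $E_B^*/E_B$, we get $1/E_B\in K_B$. $\bigcirc$

\sect{\S 4. Majorants in the slit plane}

We begin with a necessary condition. For $O=(-R,0)$, $R\ge2$, the measure
$\omega_O(-1,\cdot)$ has the well-known density
$$
k_R(t)=\frac1{\pi|t+1|}\sqrt{\frac{R-1}{t(t+R)}},\qquad t\notin[-R,0].
$$
We put $k_R=0$ on $[-R,0]$. For a measure $\nu\ge0$ on $(0,\infty)$ with
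$\int s^{-1/2}d\nu(s)<\infty$ let
$$
m_\nu(t)=\int\frac{s^{3/2}\,d\nu(s)}{(s+t)^2},\qquad t>0.
$$

\hd{Lemma 4.1.} {\it Let $0\le V\in L^1(\Pi)$ be continuous at $-1$, and let
$\Lambda V(x)\ge-m_\nu(|x|)$ on $(-\infty,0)$. Then, for $R\ge2$,
$$
\frac{I_V(R)}{4\pi}\le\int Vk_R\,dt\le
V(-1)+\int\min\big(1,\sqrt{R/s}\big)\,d\nu(s).
$$}

\hd{Proof.} The first inequality is immediate from the formula for $k_R$.
The function $G=G_O(-1,\cdot)$ is the Poisson integral of its boundary
values. Hence, for $s>0$,
$$
\frac1\pi\int_O\frac{G(x)\,dx}{(s-x)^2}=\partial_yG(s+i0)=\pi k_R(s)
\le s^{-3/2}\min\big(1,\sqrt{R/s}\big).
$$
Now apply Lemma 2.6. $\bigcirc$
\medskip

For the constructions we use the functions $\sqrt{x_-}$ and, for $s>0$,
$$
\Psi_s(x)=\frac{s\sqrt{x_-}}{s+x_-},\qquad
Q_s(x)=\sqrt{x_-}-\Psi_s(x)=\frac{x_-^{3/2}}{s+x_-}.
$$
Here $\sqrt{x_-}$ and $\Psi_s$ are the real parts of the boundary values of
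$-i\sqrt z$ and $is/(\sqrt s+\sqrt z)$, $z\in\C^+$. The imaginary parts are
locally absolutely continuous on $\R$. Differentiating them, we see that
$\Lambda\sqrt{x_-}$ equals $0$ for $x<0$ and $-1/(2\sqrt x)$ for $x>0$, and
that for $t>0$
\begin{equation}
\label{neg}
\Lambda\Psi_s(-t)=-\Lambda Q_s(-t)=\frac{s^{3/2}}{(s+t)^2},
\end{equation}
\begin{equation}
\label{pos}
\Lambda\Psi_s(t)\ge-\frac1{2\sqrt t},\qquad
-\frac1{\sqrt s+\sqrt t}\le\Lambda Q_s(t)\le0.
\end{equation}
Note also that $\int Q_s\,d\Pi\le\pi s^{-1/2}$.
\smallskip

The next lemma is a one-sided version of Nazarov's local lemma \cite{mnh}.
We prove it by the variational method of \cite{bm}, using Kolmogorov's
inequality as in \cite{mp}.

\hd{Lemma 4.2.} {\it For each $\varepsilon\in(0,1)$ there is $\delta>0$ with
the following property. Let $h\ge0$ be an $L$-Lipschitz function supported
in $[r/2,4r]$, with $\|h\|_1\le\delta Lr^2$. Then there is $g\ge h$
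supported in $[r/4,8r]$ such that $\|g\|_1\le2\varepsilon^{-1}\|h\|_1$ and
$\Lambda g\ge-2\varepsilon L$ on $\R$.}

\hd{Proof.} By scaling we may take $L=r=1$. Consider the quadratic form of
$\Lambda$,
$$
{\cal D}(u)=\frac1{2\pi}\iint\frac{(u(x)-u(t))^2}{(x-t)^2}\,dx\,dt
=\frac1{2\pi}\int|\xi||\widehat u(\xi)|^2d\xi.
$$
By symmetry it suffices to integrate over $h(t)<h(x)$, so
$$
{\cal D}(h)\le\frac1\pi\iint\min\Big(1,\frac{h(x)^2}{(x-t)^2}\Big)dt\,dx
=\frac4\pi\|h\|_1.
$$
Minimize $\frac12{\cal D}(u)+\varepsilon\|u\|_1$ over $u\ge h$. A minimizing
sequence is bounded in the Sobolev space $H^{1/2}$, so a minimizer $u$
exists by weak lower semicontinuity. Comparison with $h$ gives
$\varepsilon\|u\|_1\le2\|h\|_1$. Adding small nonnegative test functions to
$u$ gives $\Lambda u\ge-\varepsilon$.

In the rest of this proof the Hilbert transform has the kernel
$1/(\pi(x-t))$. The function $\widetilde u(x)+x$ is nondecreasing. So if
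$|\widetilde u|$ takes a value $\lambda$, then $|\widetilde u|\ge\lambda/2$
on an interval of length $\lambda/2$. Kolmogorov's weak type inequality
yields $\|\widetilde u\|_\infty\le C\|u\|_1^{1/2}$.

Let $g=\chi u$, where $0\le\chi\le1$ is a fixed smooth function supported in
$[1/4,8]$ and equal to $1$ on $[1/2,4]$. Then
$$
\widetilde g(x)=\chi(x)\widetilde u(x)+
\frac1\pi\int\frac{\chi(t)-\chi(x)}{x-t}\,u(t)\,dt.
$$
Hence $\Lambda g\ge-\varepsilon-C\|u\|_1^{1/2}-C\|u\|_1\ge-2\varepsilon$ if
$\delta$ is small. $\bigcirc$

\hd{Proposition 4.3.} {\it Let $\rho>1/2$, and let $\sigma\ge0$ satisfy
(\ref{reg}) and (\ref{crit}). For every $\varepsilon>0$ there is
$V\in L^1(\Pi)$ such that $V\ge\sigma$ and
$$
\Lambda V\ge-(\varepsilon x^{\rho-1}+Cx^{-1/2})\,{\bf 1}_{(0,\infty)}
\quad\mbox{on }\R.
$$}

\hd{Proof.} Let $r_k=2^k$. By (\ref{reg}), with $L_k=C_1r_k^{\rho-1}$ we
have
\begin{equation}
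\label{onesided}
\sigma(t)\ge\sigma(s)-L_k(t-s),\qquad r_k\le s\le t\le4r_k.
\end{equation}
Put $M_k=\int_{r_k}^{4r_k}\sigma$. Then $\sum_{k\ge0}M_kr_k^{-3/2}<\infty$,
and so $M_k=o(L_kr_k^2)$. By (\ref{onesided}), $\sigma\le L_kr_k/2$ on
$[r_k,2r_k]$ for large $k$. For such $k$ the function
$$
h_k(x)=\sup_{r_k\le s\le2r_k}\big(\sigma(s)-L_k|x-s|\big)_+
$$
is $L_k$-Lipschitz, is supported in $[r_k/2,4r_k]$, and majorizes $\sigma$
on $[r_k,2r_k]$. For $\lambda>0$ the set $\{h_k>\lambda\}$ is a union of
intervals whose right halves lie in $\{\sigma>\lambda\}\cap[r_k,4r_k]$,
again by (\ref{onesided}). The Vitali covering lemma and integration in
$\lambda$ give $\|h_k\|_1\le6M_k$.

Thus Lemma 4.2 applies for $k\ge k_0$ and provides functions $g_k\ge h_k$.
Using the last formula in (\ref{lam}) away from the support of $g_k$, we get
$$
\Lambda g_k\ge-2\varepsilon L_k{\bf 1}_{[r_k/8,\,16r_k]}
-\frac{C_2M_k}{(r_k+|x|)^2},
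$$
where $C_2$ depends on $\varepsilon$. Put
$$
V=A(1+\sqrt{x_-})+\sum_{k\ge k_0}\big(g_k+C_2M_kr_k^{-3/2}\Psi_{r_k}\big).
$$
The series converges in $L^1(\Pi)$, and $V\ge\sigma$ if $A$ is large. For
$x<0$ the terms $C_2M_k(r_k+|x|)^{-2}$ are cancelled, by (\ref{neg}). For
$x>0$ use (\ref{pos}), the inequality $(r_k+x)^{-2}\le r_k^{-3/2}x^{-1/2}$,
and the bounded overlap of the intervals $[r_k/8,16r_k]$. This gives the
required estimate with $C_3\varepsilon$ in place of $\varepsilon$, where
$C_3$ does not depend on $\varepsilon$. $\bigcirc$

\sect{\S 5. Power growth of zeros}

Let $B=B_\beta$. For $t>0$ put
$$
m_+(t)=\int_0^\infty\frac{\rho s^{\rho-1}ds}{1+(t-s)^2},\qquad
m_-(t)=\int_0^\infty\frac{\rho s^{\rho-1}ds}{(t+s)^2}=Ct^{\rho-2}.
$$
Clearly, $m_+(t)\asymp t^{\rho-1}$ for $t\ge1$. On $(0,\infty)$ the
difference $\mu-m_+$ is the derivative of the bounded Lipschitz function
$$
\int_0^\infty\frac{\lfloor s^\rho\rfloor-s^\rho}{1+(t-s)^2}\,ds.
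$$
Hence $(\mu-m_+){\bf 1}_{(0,\infty)}$ is negligible. Comparing the sum
$\mu(-t)$ with the integral $m_-(t)=\int_0^\infty(t+u^\beta)^{-2}du$, we
also get
\begin{equation}
\label{minus}
0\le m_-(t)-\mu(-t)\le t^{-2}+\sum_n(t+n^\beta)^{-4}\le Ct^{-2}.
\end{equation}

\hd{Proof of Theorem 1.1.} Suppose first that $\beta\le2/3$. Let $H$ be the
boundary value of ${\rm Re}\,(-z)^{\rho-1}$ if $\beta<2/3$, and of
${\rm Re}\,[(-z)^{1/2}\log(-z)]$ if $\beta=2/3$. In these two cases
$$
H(x)=x_-^{\rho-1}-c_\beta x_+^{\rho-1}\qquad\mbox{and}\qquad
H(x)=\sqrt{x_-}\log x_--c_\beta\sqrt{x_+},
$$
respectively. Both analytic functions are real on $(-\infty,0)$, so
$\Lambda H=0$ there. Put
$$
U_0=\pi\rho\,x_+^{\rho-1}+aH.
$$
Since $c_\beta a+b=\pi\rho$, we have $0\le\Omega_0-U_0\le C$. By
(\ref{lam}), $\Lambda U_0$ is a locally summable function, and for $t>0$
\begin{equation}
\label{u0}
\Lambda U_0(-t)=-m_-(t),\qquad
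|\Lambda U_0(t)|\le Ct^{\rho-2}(1+|\log t|).
\end{equation}

{\it Sufficiency.} Take $V$ from Proposition 4.3 with a small $\varepsilon$.
Put $U=U_0+V+C$ if $\beta\le2/3$, and $U=V$ if $\beta>2/3$, so that
$U\ge\Omega_0+\sigma$. Since $\rho>1/2$, we have $\Lambda U+m_+\ge0$ on some
ray $(x_0,\infty)$, and $\Lambda U+m_+\ge-Cx^{-3/4}$ on $(0,x_0]$. On the
negative semiaxis $\Lambda U+\mu$ is nonnegative if $\beta>2/3$. If
$\beta\le2/3$, it is at least $-C\min(|x|^{-1/2},x^{-2})$, by (\ref{minus})
and (\ref{u0}). The estimate for $\Lambda V$ holds on the whole line, so
there is no negative mass at the origin. Thus $\Lambda U+\mu$ is bounded
below by a negligible function, and Lemma 2.2 and Corollary 2.5 apply.
\smallskip

{\it Necessity.} Let $U\ge\Omega_0+\sigma$ be given by Lemma 2.3. If
$\beta\le2/3$, put $V=U-U_0$. Then $\Lambda V\ge0$ on $(-\infty,0)$, by
(\ref{minus}) and (\ref{u0}).

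If $\beta>2/3$, choose $\gamma$ with $\max(0,\rho-1)<\gamma<1/2$. On the
negative semiaxis $\mu\le C|x|^{\gamma-1}$ and
$\Lambda x_-^\gamma=\gamma\cot(\pi\gamma)|x|^{\gamma-1}>0$. So
$V=U+Ax_-^\gamma$ satisfies $\Lambda V\ge0$ there if $A$ is large.

In both cases $V\ge\sigma\ge0$, and Lemma 4.1 with $\nu=0$ shows that $I_V$
is bounded. This gives the first condition in (\ref{crit}), and also
$\int_R^{2R}\sigma(-t)\,dt=O(R^{3/2})$. By (\ref{reg}),
$\sigma(-t)\ge\sigma(-R)-C\sqrt R$ on $[R,2R]$, and the second condition
follows. $\bigcirc$

\hd{Proof of Theorem 1.2.} 1. If $c_\beta a+b\le\pi\rho$, increase $b$ to
get equality and apply Theorem 1.1 with $\sigma=0$. Otherwise
$\Omega_{a,b}=(1+\varepsilon)\Omega_0$ with $\varepsilon>0$ and $\Omega_0$
as in Theorem 1.1, and $\sigma=\varepsilon\Omega_0$ violates (\ref{crit}).
For $\beta<2/3$ the assertion about $A$ is the case $a=b=A$. For $\beta=2/3$
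the bound $A\le3\pi/2$ is necessary by the case $(a,b)=(0,A)$. It is
sufficient by Theorem 1.1 with $\Omega_0=\frac{3\pi}2\sqrt{x_+}$ and
$\sigma=A\sqrt{x_-}$.
\smallskip

2. If both inequalities hold, then by (\ref{hardy}) the function $1/E_\beta$
lies in $L^2(\R)$, hence in $K_{B_\beta}$, and a multiple of it has the
required majorant. Suppose that one of them fails and that
$f\in K_{B_\beta}$ has this majorant. Since $f\in{\cal M}_B$, the entire
function $fE_\beta$ has order at most $\rho<1/2$. By (\ref{hardy}) it tends
to zero along a ray. So $f=0$ by the Phragm\'en--Lindel\"of principle.
\smallskip

3. The equality $\alpha_-=\alpha$ for $\beta\ge1$ is proved in \cite{bbh}.
Let $\beta<1$ and $\exp(-|x|^\gamma)\in\Adm_-(B_\beta)$. By Lemmas 2.1 and
2.2 the corresponding function may be taken bounded on $\R$. Hence
$\exp(-x_-^\gamma)\in\Adm(B_\beta)$, and Theorem 1.1 or Statement 1 gives
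$\gamma\le\alpha(\beta)$. The inequality $\alpha_-\ge\alpha$ is trivial.

The last assertion follows from Statement 1 for $\beta\le2/3$, since
$\pi\rho>2$. For $2/3<\beta\le2$ it follows from \cite[Theorem 3.1]{bbh}.
For $\beta>2$, Statement 2 reduces it to $\pi\cot\pi\rho>1$. $\bigcirc$
\medskip

We now show that the regularity assumed on the positive semiaxis is optimal.
The example adapts Borichev's construction for the Paley--Wiener spaces,
presented in \cite{beh}.

\hd{Proposition 5.1.} {\it Let $\beta$ and $\Omega_0$ be as in Theorem 1.1,
and let $0<\lambda(t)\to\infty$ as $t\to\infty$. There is a locally
Lipschitz $\sigma\ge0$, vanishing on $(-\infty,1]$ and satisfying
(\ref{crit}), such that $|\sigma'(t)|\le\lambda(t)t^{\rho-1}$ for a.e. $t>0$
and $\exp(-\Omega_0-\sigma)\notin\Adm(B_\beta)$.}

\hd{Proof.} Let $t_k$, $k\ge2$, be large and increase sufficiently fast. Put
$L_k=t_k^{\rho-1}$ and $d_k=t_k^{5/4-\rho/2}$. Then $d_k=o(t_k)$ and
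$L_kd_k^2=t_k^{3/2}$. Let
$$
\sigma(t)=\sum_kL_k\big(kd_k-k^4|t-t_k|\big)_+.
$$
The $k$th term has slope $k^4L_k$ and integral $k^{-2}t_k^{3/2}$. So
$\sigma$ satisfies (\ref{crit}) and the bound on the derivative.

Suppose that the majorant is admissible, and take $V$ from the proof of
necessity in Theorem 1.1. Let $\theta$ be a primitive of
$(\mu-m_+){\bf 1}_{(0,\infty)}$ and put
$V_1=V-\widetilde\theta+C\log|x+i|+C$ with $C$ large. Then $V_1\ge\sigma$,
$\int_1^\infty V_1t^{-3/2}dt<\infty$, and $\Lambda V_1\ge-Cx^{\rho-1}$ for
$x>1$.

The function $PV_1+CL_k(d_k-|y|)$ is nonnegative and superharmonic in the
disc $|z-t_k|<d_k$. It is at least $kL_kd_k/2$ on the central segment of
length $d_k/k^3$. For $|z-t_k|\le d_k/2$ the harmonic measure of this
segment is at least $c/\log k$. So, for large $k$, $V_1\ge L_kd_k$ a.e. on
$[t_k-d_k/2,t_k+d_k/2]$. This contradicts the convergence of the integral.
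$\bigcirc$

\sect{\S 6. Irregular zeros}

In this section we prove Theorem 1.3. Put
$\nu=\sum y_n|z_n|^{-3/2}\delta_{|z_n|}$. Then
$T(R)=\int\min(1,\sqrt{R/s})\,d\nu(s)$ and
$m_\nu(t)=\sum y_n(|z_n|+t)^{-2}$. Since $x_n\ge0$,
$$
m_\nu(t)\le\mu(-t)\le2m_\nu(t),\qquad t>0.
$$
If $w$ is admissible, then Lemmas 2.3 and 4.1 give
$I_\Omega(R)\le C+8\pi T(R)$. This proves the necessity in Statements 1 and
3. The sufficiency in Statement 1 follows from Proposition 4.3 with $\rho=1$
and Corollary 2.5.

\hd{Proof of Statement 2.} Since $|z_n|-x_n\le C/|z_n|$, we have
$$
\mu(-t)-m_\nu(t)\le C\sum_n\frac{y_n\,t}{|z_n|(|z_n|+t)^4}
\le\frac{C}{(1+t)^2}.
$$
If $w$ is admissible, then $\Omega\in L^1(\Pi)$, and Lemma 4.1 with the
measure $\nu+C\delta_1$ gives $\int\Omega k_R\le T(R)+C$. The function
$$
\sqrt t\,k_R(-t)=\frac{\sqrt{R-1}}{\pi(t-1)\sqrt{t-R}}
$$
is a probability density on $(R,\infty)$, and its integral against
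$\log(2t/R)$ is bounded in $R$. Hence
$\int_{-\infty}^{-R}\Omega k_R\ge v(R)-C$. For $t\ge1$ we have
$\pi t^{3/2}k_R(t)\ge R/(R+t)-2/t$. These estimates imply (\ref{border}).
\smallskip

Conversely, assume (\ref{border}). Since $\nu([r,2r])\le C$, we have
$$
T(R)=\int\frac{R\,d\nu(s)}{R+s}+O(1)=O(\log R).
$$
By monotonicity, $\Omega(t)=O(\sqrt t\log t)$ as $t\to+\infty$. We may
assume that $\Omega=0$ on $[-16,16]$. Let $\psi$ be a smooth probability
density supported in $(0,1)$. Put $\Omega_1(x)=0$ for $x\le0$ and
$$
\Omega_1(x)=\int\Omega\big((x^{1/4}+u)^4\big)\psi(u)\,du,\qquad x>0.
$$
Then $\Omega_1$ is smooth, vanishes for $x\le1$, and majorizes $\Omega$ on
$(0,\infty)$. Also
$$
\int_1^\infty\frac{\Omega_1-\Omega}{t^{3/2}}\,dt\le
4\int_1^\infty\frac{\Omega((u+1)^4)-\Omega(u^4)}{u^3}\,du\le
C\int_1^\infty\frac{\Omega(u^4)}{u^4}\,du<\infty.
$$
Moreover, $\Omega_1''(x)=O(x^{-1}\log x)$. Splitting the integral in
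(\ref{lam}) at $|t-x|=x^{3/4}$, we get
$\Lambda\Omega_1(x)=O(x^{-1/4}\log x)$ as $x\to+\infty$. Put
$$
U=\Omega_1+A\sqrt{x_-}+\int Q_s\,d\nu(s)
-\frac1\pi\int_1^\infty Q_s\,\frac{\Omega_1(s)}{s^{3/2}}\,ds.
$$
Since $Q_s(-R)=\sqrt R\cdot R/(R+s)$, condition (\ref{border}) gives
$U\ge\Omega$ for large $A$. By (\ref{lam}) and (\ref{neg}),
$\Lambda U(-t)=-m_\nu(t)\ge-\mu(-t)$ for $t>0$. By (\ref{pos}), on
$(0,\infty)$ the function $\Lambda U+A/(2\sqrt x)$ is bounded and tends to
zero at infinity. As $\inf_{x>0}\mu>0$, Corollary 2.5 applies. $\bigcirc$

\hd{Proof of sufficiency in Statement 3.} Fix a nonnegative
$\chi\in C_0^\infty(\R)$ equal to $1$ on $[1/2,1]$, and a constant $C_0$
with $|\Lambda\chi(x)|\le C_0(1+|x|)^{-2}$. Put $\eta=1/(16C_0+40)$, and let
$\kappa<\eta$. Replacing $\Omega$ by zero on a large interval, we may assume
that $\Omega=0$ on $[-1,1]$ and $I_\Omega(R)\le\eta T(R)$ for all $R\ge1$.

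For $k\ge0$ let $r_k=2^k$, $h_k^\pm=\Omega(\pm r_k)$ and $h_k=h_k^++h_k^-$.
By monotonicity,
\begin{equation}
\label{disc}
\sum_{j\le k}\frac{h_j^+}{\sqrt{r_j}}+\sqrt{r_k}\sum_{j\ge k}\frac{h_j}{r_j}
\le4I_\Omega(r_k)\le4\eta T(r_k).
\end{equation}
Write $T(R)=T_1(R)+\sqrt R\,T_2(R)$, where $T_1(R)=\nu((0,R))$ and
$T_2(R)=\int_{[R,\infty)}s^{-1/2}d\nu$. As is usual for $K$-functionals in
interpolation theory, we split the scales according to which term dominates.
Let $S_1$ be the set of $k$ with $T_1(r_k)\ge\sqrt{r_k}\,T_2(r_k)$, let
$S_2$ be its complement, and put
$$
\lambda=\sum_{k\in S_1}\frac{h_k^+}{\sqrt{r_k}}\,\delta_{r_k},\qquad
\tau=\sum_{k\in S_2}\frac{h_k}{r_k}\,\delta_{r_k}.
$$
Given $R>0$, apply (\ref{disc}) to the last $k\in S_1$ with $r_k\le R$ and
to the first $k\in S_2$ with $r_k\ge R$, if they exist. This gives
\begin{equation}
\label{dom}
\lambda((0,R])\le8\eta\,\nu((0,R]),\qquad
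\tau([R,\infty))\le8\eta\,T_2(R).
\end{equation}
Also $h_k^-\le8\eta\sqrt{r_k}\,T_1(r_k)$ for $k\in S_1$. Define
$$
U=\sum_{k\ge0}h_k^+\chi\Big(\frac x{r_k}\Big)+
\sum_{k\in S_2}h_k^-\chi\Big(-\frac x{r_k}\Big)
-C_0\int Q_s\,d\lambda(s)+8\eta(C_0+5)\int Q_s\,d\nu(s).
$$
All the sums and integrals converge in $L^1(\Pi)$.

Since $Q_s$ decreases in $s$, the first inequality in (\ref{dom}) shows that
the last two terms add up to at least $40\eta\int Q_s\,d\nu$. If
$r_k/2\le t\le r_k$ and $s<r_k$, then $Q_s(-t)\ge\sqrt{r_k}/5$. So for
$k\in S_1$ the sum of these two terms is at least $h_k^-$ on
$[-r_k,-r_k/2]$. The other dyadic intervals are covered by the first two
sums. Hence $U\ge\Omega$.

On the negative semiaxis, by (\ref{neg}), the third term compensates the
contribution to $\Lambda U$ of the summands with $k\in S_1$. Since
$s^2/(s+t)^2$ increases in $s$, the second inequality in (\ref{dom}) yields
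$$
\Lambda U(-t)\ge-C_0\int\frac{s^2\,d\tau(s)}{(s+t)^2}-8\eta(C_0+5)m_\nu(t)
\ge-8\eta(2C_0+5)m_\nu(t)\ge-\mu(-t).
$$
Finally, $\Lambda U$ is a bounded function which tends to zero at $+\infty$,
by (\ref{pos}) and dominated convergence. Thus
$\Lambda U+\mu\ge-C{\bf 1}_{(0,x_0)}$ for some $x_0$, and Corollary 2.5
completes the proof. $\bigcirc$

\end{document}
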